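\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of the sharp Sobolev inequalities\\ involving the mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp Sobolev inequalities of Tang, Xiong and Zhou on compact Riemannian manifolds with boundary. Blow-up analysis is replaced by a rearrangement parallel to the boundary, a second variation inequality and one linear estimate.
\end{abstract}

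\section{Introduction}

Let $n\ge 3$ and $2^*=2n/(n-2)$. Denote by $S$ the least constant such that $\|u\|_{L^{2^*}(\R^n)}^2\le S\|\nabla u\|_{L^2(\R^n)}^2$ on $H^1(\R^n)$; its value is due to Aubin \cite{Aubin} and Talenti \cite{Talenti}. On the half space $\R^n_+=\{(x,t):x\in\R^{n-1},\ t>0\}$, reflection gives
\begin{equation}\label{half}
K\|u\|_{L^{2^*}(\R^n_+)}^2\le \|\nabla u\|_{L^2(\R^n_+)}^2\quad\text{for } u\in H^1(\R^n_+),\qquad K:=\frac{1}{2^{2/n}S}.
\end{equation}

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n$ with smooth nonempty boundary. Li and Zhu \cite{LZ} showed that \eqref{half} holds on $M$, with the same $K$, once a multiple of $\|u\|_{L^2(M)}^2+\|u\|_{L^2(\pa M)}^2$ is added on the right. They also showed that the interior term can be dropped exactly when
\begin{equation}\label{H}
\|u\|_{L^{2^*}(M)}^2<2^{2/n}S\int_M|\nabla u|^2\,\ud v_g\quad\text{for all } u\in H^1_0(M)\setminus\{0\}.
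\end{equation}
Euclidean cases had been treated by Br\'ezis--Lieb \cite{BL85} and Adimurthi--Yadava \cite{AY}. The corresponding statement on closed manifolds was conjectured by Aubin \cite{Aubin} and proved by Hebey--Vaugon \cite{HV}.

Tang, Xiong and Zhou \cite{TXZ} found that, up to a weaker remainder, the coefficient of the boundary term is given by the mean curvature. Let $h_g$ be the average of the principal curvatures of $\pa M$, so that $h_g=1$ for the Euclidean unit ball, and put
\[
Q(u)=\int_M|\nabla u|^2\,\ud v_g+\frac{n-2}{2}\int_{\pa M}h_gu^2\,\ud s_g,\qquad r=\frac{2(n-1)}{n}.
\]
The purpose of this paper is to give a simpler proof of their two theorems.

\begin{theorem}\label{thm1}
Let $n\ge7$ and assume \eqref{H}. There is a constant $A_1=A_1(M,g)>0$ such that
\[
\|u\|_{L^{2^*}(M)}^2\le 2^{2/n}S\,Q(u)+A_1\|u\|_{L^r(\pa M)}^2\quad\text{for all } u\in H^1(M).
\]
\end{theorem}

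\begin{theorem}\label{thm2}
Let $n\ge7$. There is a constant $A_2=A_2(M,g)>0$ such that
\[
\|u\|_{L^{2^*}(M)}^2\le 2^{2/n}S\,Q(u)+A_2\big(\|u\|_{L^1(M)}^2+\|u\|_{L^r(\pa M)}^2\big)\quad\text{for all } u\in H^1(M).
\]
\end{theorem}

In \cite[Theorem 1.2]{TXZ} the interior norm is that of $L^{2n/(n+2)}(M)$. That version follows from Theorem \ref{thm2} by H\"older's inequality. In particular the interior exponent can be lowered, contrary to a remark in \cite{TXZ}.

The proof in \cite{TXZ} is in the line of Li--Ricciardi \cite{LR} and Jin--Xiong \cite{JX}; see Tang--Zhang \cite{TZ} for a recent use of blow-up analysis in the CR setting. It starts from the inequalities of \cite{LZ}, identifies a limiting bubble, obtains pointwise bounds from Green's functions and Moser iteration, and expands the energy using the nondegeneracy of the bubble. We need none of these steps, and the extremals of \eqref{half} never appear. Instead we use three observations.
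\begin{enumerate}
\item Where $h_g=0$, the metric agrees up to quadratic errors with a model metric for which \eqref{half} holds \emph{exactly}, by rearrangement on each slice $\{t=\text{const}\}$.
\item The quadratic errors are second moments. For a minimizer $u$, the second variation bounds them by $\|u\|_{L^2(M)}^2$. This proves the inequality with the remainder $\|u\|_{L^2(M)}^2$ for all $n\ge3$.
\item Since $K<1/S$, the Dirichlet problem has room to spare. A linear estimate then trades $\|u\|_{L^2(M)}$ for $\|u\|_{L^r(\pa M)}$. Only here is $n\ge7$ used.
\end{enumerate}

The individual tools have a history. Minimizing with a large parameter is the starting point of \cite{HV,LZ}, and subcritical exponents go back to Yamabe \cite{Yamabe}. Comparing a cut-off minimizer with the Euclidean inequality and estimating moments is the method of Druet \cite{Druet} and Djadli--Druet \cite{DD}, where the moments are controlled by pointwise estimates. The second variation in the directions $fu$ was used on the sphere by Frank--Lieb \cite{FL}. The rearrangement is the classical Steiner symmetrization. In the third step, the splitting of $u$ is modelled on the harmonic splitting in \cite{BL85} and the test function is that of Br\'ezis--Kato \cite{BK}; for harmonic functions, estimates such as Proposition \ref{linear} are studied by Hang--Wang--Yan \cite{HWY}. We have not found the present combination in the literature.

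Section 2 contains the model inequality and two lemmas on $M$. In Section 3 we prove the two main estimates. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections 4 and 5.

\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item $\|\cdot\|_s$ is the norm of $L^s(M)$, and $\nu$ is the outer unit normal. Integrals with no measure indicated are taken over $M$ with respect to $\ud v_g$.
\item $C$ is a positive constant that depends only on $(M,g)$ and may change from line to line.
\end{itemize}

\section{Preliminaries}

We freely use the ordinary Sobolev, trace, Poincar\'e and Rellich theorems, and the $W^{2,s}$ theory of the Dirichlet problem \cite{GT}. We also use Aubin's almost sharp inequality \cite{Aubin}, which follows from the Euclidean one by a partition of unity: for each $0<\kappa<1/S$ there is $\Lambda>0$ such that
\begin{equation}\label{aubin}
\kappa\|v\|_{2^*}^2\le\|\nabla v\|_2^2+\Lambda\|v\|_2^2\quad\text{for all } v\in H^1_0(M).
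\end{equation}

For $f\in H^1(\R^{n-1})$, let $f^\sharp$ be the symmetric decreasing rearrangement of $|f|$. It is equimeasurable with $|f|$ and depends only on the distribution function of $|f|$. By \cite[Lemma 7.17 and Theorem 3.5]{LL},
\begin{equation}\label{rearr}
\|\nabla f^\sharp\|_{L^2}\le\|\nabla f\|_{L^2},\qquad \|f_1^\sharp-f_2^\sharp\|_{L^2}\le\|f_1-f_2\|_{L^2}.
\end{equation}

\begin{lemma}\label{model}
Let $\Pi$ be a symmetric $(n-1)\times(n-1)$ matrix with trace zero. Every compactly supported Lipschitz function $v$ on $\overline{\R^n_+}$ satisfies
\[
K\|v\|_{L^{2^*}(\R^n_+)}^2\le\int_{\R^n_+}\big(|\pa_tv|^2+|e^{t\Pi}\nabla_xv|^2\big)\,\ud x\,\ud t .
\]
\end{lemma}

\begin{proof}
Define $v^\sharp(\cdot,t)=v(\cdot,t)^\sharp$. Since $\det e^{t\Pi}=1$, this is also the rearrangement of $x\mapsto v(e^{t\Pi}x,t)$. The first inequality in \eqref{rearr} and a change of variables give, for each $t$,
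\[
\int_{\R^{n-1}}|\nabla_xv^\sharp|^2\,\ud x\le\int_{\R^{n-1}}|e^{t\Pi}\nabla_xv|^2\,\ud x .
\]
The second inequality in \eqref{rearr}, applied to difference quotients in $t$, gives $\|\pa_tv^\sharp\|_{L^2(\R^n_+)}\le\|\pa_tv\|_{L^2(\R^n_+)}$. Thus $v^\sharp\in H^1(\R^n_+)$. It has the same $L^{2^*}$ norm as $v$, and we apply \eqref{half} to it.
\end{proof}

\begin{lemma}\label{local}
Assume $h_g\equiv0$. Let $P\in\pa M$ and $\rho=\dist(\cdot,P)$. Then, with $C$ independent of $P$,
\[
K\|u\|_{2^*}^2\le\|\nabla u\|_2^2+C\big(\|u\|_2^2+\|\rho u\|_{H^1(M)}^2\big)\quad\text{for all } u\in H^1(M).
\]
\end{lemma}

\begin{proof}
By density we may take $u$ smooth. Use Fermi coordinates $(x,t)$ at $P$: here $x$ is a normal coordinate on $\pa M$ and $t=\dist(\cdot,\pa M)$. They cover $\{\rho\le\delta\}$ for some $\delta>0$ independent of $P$, and on this set $|x|+t\le C\rho$. If $\Pi$ is the second fundamental form at $P$, then $g=\ud t^2+g_{ij}\,\ud x^i\ud x^j$ with
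\[
g_{ij}=\delta_{ij}-2t\Pi_{ij}+O(\rho^2)=(e^{-2t\Pi})_{ij}+O(\rho^2),
\]
uniformly in $P$. Since $\operatorname{tr}\Pi=0$, we have $\ud x\,\ud t=J\,\ud v_g$ with $J=1+O(\rho^2)$. Moreover the integrand in Lemma \ref{model} equals $(1+O(\rho^2))|\nabla v|_g^2$.

Let $v=\eta u$, where $\eta=(1-\rho^2/\delta^2)_+$. Note that $0\le 1-\eta^2\le C\rho^2$ and $|\nabla\eta|\le C\rho$ on $M$. Lemma \ref{model} gives
\[
K\|J^{1/2^*}v\|_{2^*}^2\le\int(1+C\rho^2)|\nabla v|^2\le\|\nabla u\|_2^2+C\int\big(u^2+\rho^2|\nabla u|^2\big).
\]
We also have $u^2\le(J^{1/2^*}v)^2+C\rho^2u^2$ on all of $M$, so the triangle inequality in $L^{2^*/2}(M)$ yields
\[
\|u\|_{2^*}^2\le\|J^{1/2^*}v\|_{2^*}^2+C\|\rho u\|_{2^*}^2 .
\]
To finish, use $\|\rho u\|_{2^*}\le C\|\rho u\|_{H^1(M)}$ and $\rho|\nabla u|\le|\nabla(\rho u)|+|u|$.
\end{proof}

The next lemma is a standard compactness argument in the manner of Br\'ezis--Nirenberg \cite{BN}. It is the only place where \eqref{H} enters.

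\begin{lemma}\label{gap}
There are $c>0$ and $\lambda\ge0$ such that
\begin{equation}\label{coercive}
\|\nabla v\|_2^2+\lambda\|v\|_2^2-K\|v\|_{2^*}^2\ge c\|\nabla v\|_2^2\quad\text{for all } v\in H^1_0(M).
\end{equation}
If \eqref{H} holds, one can take $\lambda=0$.
\end{lemma}

\begin{proof}
Fix $\kappa\in(K,1/S)$. By \eqref{aubin} we can take $c=1-K/\kappa$ and $\lambda=\Lambda$.

Now assume \eqref{H}, and suppose that no $c>0$ works with $\lambda=0$. Then there are $v_k\in H^1_0(M)$ with $\|\nabla v_k\|_2=1$ and $K\|v_k\|_{2^*}^2\ge1-1/k$. Along a subsequence, $v_k\to v$ weakly in $H^1_0(M)$, strongly in $L^2(M)$ and almost everywhere, and $\|\nabla(v_k-v)\|_2^2\to1-\|\nabla v\|_2^2$. The Br\'ezis--Lieb lemma \cite{BL83} gives $\|v_k\|_{2^*}^{2^*}=\|v\|_{2^*}^{2^*}+\|v_k-v\|_{2^*}^{2^*}+o(1)$, hence $\|v_k\|_{2^*}^2\le\|v\|_{2^*}^2+\|v_k-v\|_{2^*}^2+o(1)$. Applying \eqref{aubin} to $v_k-v$, we get
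\[
1\le K\|v\|_{2^*}^2+\frac K\kappa\big(1-\|\nabla v\|_2^2\big).
\]
The right side is less than $1$: by $K<\kappa$ if $v=0$, and by \eqref{H} otherwise. This is a contradiction.
\end{proof}

\section{Energy estimates}

\begin{proposition}\label{L2}
Let $n\ge3$. There is a constant $B=B(M,g)>0$ such that
\begin{equation}\label{eqL2}
K\|u\|_{2^*}^2\le Q(u)+B\|u\|_2^2\quad\text{for all } u\in H^1(M).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: normalization.} Choose a smooth $\psi>0$ with $\pa_\nu\psi+\frac{n-2}{2}h_g\psi=0$ on $\pa M$. The metric $\hat g=\psi^{4/(n-2)}g$ has $h_{\hat g}\equiv0$, and it has volume one after we multiply $\psi$ by a constant. The map $u\mapsto u/\psi$ preserves the $L^{2^*}$ norm when $g$ is replaced by $\hat g$, and integration by parts gives
\[
\int_M|\nabla(u/\psi)|_{\hat g}^2\,\ud v_{\hat g}=Q(u)+\int\frac{\Delta\psi}{\psi}\,u^2 .
\]
So it suffices to prove \eqref{eqL2} for $\hat g$. We therefore assume that $h_g\equiv0$ and that $M$ has volume one. In particular $\|\cdot\|_p\le\|\cdot\|_{2^*}$ for $p\le 2^*$.

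\medskip
\emph{Step 2: a minimizer.} Fix $\kappa\in(K,1/S)$ and the corresponding $\Lambda$ in \eqref{aubin}. Suppose that \eqref{eqL2} fails for $B=\alpha$, where $\alpha\ge1+\Lambda$. We shall show that $\alpha<C$, which proves the proposition. Put $E(v)=\|\nabla v\|_2^2+\alpha\|v\|_2^2$. Since $\|v\|_p\to\|v\|_{2^*}$ as $p\uparrow2^*$, there is $p$ with $(2+2^*)/2<p<2^*$ such that
\[
\ell:=\inf\{E(v):v\in H^1(M),\ \|v\|_p=1\}<K .
\]
The constants $C$ below do not depend on $\alpha$ or $p$. The ordinary Sobolev inequality gives $\ell\ge1/C$, and by Rellich's theorem the infimum is attained at some $u\ge0$. Set
\[
\tau=\|u\|_2^2,\qquad \ud\mu=u^p\,\ud v_g ,
\]
so that $\mu$ is a probability measure. For Lipschitz $f$, testing the Euler--Lagrange equation of $u$ with $f^2u$ gives
\begin{equation}\label{identity}
E(fu)=\ell\int_M f^2\,\ud\mu+\int u^2|\nabla f|^2 .
\end{equation}

\medskip
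\emph{Step 3: $\mu$ is concentrated.} Let $f$ be Lipschitz with $\int_M f\,\ud\mu=0$. By \eqref{identity} and Taylor's formula, as $\varepsilon\to0$,
\begin{align*}
E((1+\varepsilon f)u)&=\ell+\varepsilon^2\Big(\ell\int_M f^2\,\ud\mu+\int u^2|\nabla f|^2\Big),\\
\|(1+\varepsilon f)u\|_p^2&=1+(p-1)\varepsilon^2\int_M f^2\,\ud\mu+O(\varepsilon^3).
\end{align*}
The first quantity is at least $\ell$ times the second. Hence
\[
(p-2)\,\ell\int_M f^2\,\ud\mu\le\int u^2|\nabla f|^2 .
\]
Fix a smooth embedding $F:M\to\R^N$. By compactness, $\dist(y,z)\le C|F(y)-F(z)|$. Applying the last inequality to the components of $F-\bar F$, where $\bar F=\int_M F\,\ud\mu$, we obtain
\begin{equation}\label{variance}
\int_M\int_M\dist(y,z)^2\,\ud\mu(y)\,\ud\mu(z)\le C\int_M|F-\bar F|^2\,\ud\mu\le C\tau .
\end{equation}

\medskip
\emph{Step 4: $\mu$ is close to the boundary.} Let $t=\dist(\cdot,\pa M)$. Then $tu\in H^1_0(M)$ and $|\nabla t|\le 1$. H\"older's inequality for $\mu$, \eqref{aubin} and \eqref{identity} give
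\[
\kappa\int_M t^2\,\ud\mu\le\kappa\|tu\|_p^2\le\kappa\|tu\|_{2^*}^2\le E(tu)\le K\int_M t^2\,\ud\mu+\tau .
\]
As $\kappa>K$, it follows that $\int_M t^2\,\ud\mu\le C\tau$. Adding this to \eqref{variance}, we find a point $z\in M$ with
\[
t(z)^2+\int_M\dist(y,z)^2\,\ud\mu(y)\le C\tau .
\]
Let $P$ be a point of $\pa M$ nearest to $z$, and let $\rho=\dist(\cdot,P)$. Then $\rho\le\dist(\cdot,z)+t(z)$, so $\int_M\rho^2\,\ud\mu\le C\tau$.

\medskip
\emph{Step 5: conclusion.} By \eqref{identity} once more, $\|\rho u\|_{H^1(M)}^2\le E(\rho u)\le C\tau$. Since $\|u\|_{2^*}\ge\|u\|_p=1$, Lemma \ref{local} gives
\[
K\le\|\nabla u\|_2^2+C\tau=\ell+(C-\alpha)\tau .
\]
But $\ell<K$, so $\alpha<C$.
\end{proof}

From now on $n\ge7$, and $c,\lambda$ are fixed as in Lemma \ref{gap}. The dimension enters through the number $\theta=n(n-4)/(n-2)^2\in(0,1)$, which satisfies
\[
\theta^{-n/2}=\Big(1+\frac{4}{n(n-4)}\Big)^{n/2}<e^{2/(n-4)}\le e^{2/3}<2 .
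\]
Thus $\theta>2^{-2/n}$, and we can fix $\kappa<1/S$ with
\begin{equation}\label{theta}
\theta\kappa>K .
\end{equation}
Let $\Lambda$ be the corresponding constant in \eqref{aubin}.

\begin{proposition}\label{linear}
Let $0\le V\in L^\infty(M)$ with $\|V\|_{n/2}\le K$, and let $L=-\Delta+\lambda-V$. For every $u\in C^\infty(\overline M)$, the problem
\[
Lw=0\ \text{ in } M,\qquad w=u\ \text{ on }\pa M
\]
has a unique solution $w\in H^1(M)$, and $\|w\|_2\le C\|u\|_{L^r(\pa M)}$ with $C$ independent of $V$ and $u$.
\end{proposition}

\begin{proof}
H\"older's inequality gives
\begin{equation}\label{holder}
\int Vv^2\le K\|v\|_{2^*}^2\quad\text{for all } v\in H^1(M).
\end{equation}
By \eqref{coercive}, the quadratic form of $L$ is therefore at least $c\|\nabla v\|_2^2$ on $H^1_0(M)$. So $w$ exists and is unique, and there is $\phi\in H^1_0(M)$ with
\[
L\phi=w,\qquad \|\phi\|_2\le C\|w\|_2 .
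\]
Since $V$ is bounded, $w$ and $\phi$ belong to $W^{2,s}(M)$ for every $s<\infty$. This justifies the computations below.

Let $\beta=\frac{n-2}{n-4}$ and $q=\frac{2n}{n-4}$. Then
\[
2^*\beta=2(2\beta-1)=q,\qquad \frac{2\beta-1}{\beta^2}=\theta .
\]
Put $\zeta=|\phi|^\beta\in H^1_0(M)$. Testing $L\phi=w$ with $|\phi|^{2\beta-2}\phi$ and using \eqref{holder}, we get
\[
\theta\|\nabla\zeta\|_2^2\le K\|\zeta\|_{2^*}^2+\int|w||\phi|^{2\beta-1}.
\]
Now apply \eqref{aubin} to $\zeta$. As $\|\zeta\|_{2^*}^2=\|\phi\|_q^{2\beta}$, the Cauchy--Schwarz inequality gives
\[
(\theta\kappa-K)\|\phi\|_q^{2\beta}\le\int\big(|w|+\Lambda|\phi|\big)|\phi|^{2\beta-1}\le C\|w\|_2\|\phi\|_q^{2\beta-1}.
\]
By \eqref{theta}, $\|\phi\|_q\le C\|w\|_2$. Since $\frac2n+\frac1q=\frac12$, we have $\|V\phi\|_2\le K\|\phi\|_q$, and the equation for $\phi$ yields $\|\Delta\phi\|_2\le C\|w\|_2$.

The exponent conjugate to $r$ is the trace exponent $r'=\frac{2(n-1)}{n-2}$. By the trace inequality and the $H^2$ estimate for the Dirichlet Laplacian,
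\[
\|\pa_\nu\phi\|_{L^{r'}(\pa M)}\le C\|\phi\|_{H^2(M)}\le C\|w\|_2 .
\]
Finally, Green's formula gives
\[
\|w\|_2^2=\int(wL\phi-\phi Lw)=-\int_{\pa M}u\,\pa_\nu\phi\,\ud s_g\le C\|u\|_{L^r(\pa M)}\|w\|_2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first derive an inequality that does not require \eqref{H}. By density it is enough to consider $u\in C^\infty(\overline M)\setminus\{0\}$. Set
\[
V=K\Big(\frac{|u|}{\|u\|_{2^*}}\Big)^{2^*-2},\qquad\text{so that}\quad\|V\|_{n/2}=K,\quad\int Vu^2=K\|u\|_{2^*}^2 .
\]
Let $w$ be given by Proposition \ref{linear}, and let $v=u-w\in H^1_0(M)$. Consider the quadratic form
\[
D(f)=Q(f)+\int(\lambda-V)f^2 .
\]
Since $Lw=0$ and $v$ vanishes on $\pa M$, we have $D(u)=D(w)+D(v)$. By \eqref{holder} and \eqref{coercive}, $D(v)\ge c\|\nabla v\|_2^2$. By \eqref{holder} and Propositions \ref{L2} and \ref{linear},
\[
D(w)\ge Q(w)-K\|w\|_{2^*}^2\ge-B\|w\|_2^2\ge-C\|u\|_{L^r(\pa M)}^2 .
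\]
Adding these two bounds, we arrive at
\begin{equation}\label{final}
K\|u\|_{2^*}^2+c\|\nabla v\|_2^2\le Q(u)+\lambda\|u\|_2^2+C\|u\|_{L^r(\pa M)}^2 .
\end{equation}
Under \eqref{H}, Lemma \ref{gap} allows $\lambda=0$. Dividing \eqref{final} by $K$ then proves Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}

It remains to absorb the term $\lambda\|u\|_2^2$ in \eqref{final}. The embedding of $H^1_0(M)$ in $L^2(M)$ is compact, so $2\lambda\|v\|_2^2\le c\|\nabla v\|_2^2+C\|v\|_1^2$. Also $\|v\|_1\le\|u\|_1+C\|w\|_2$. Therefore
\[
\lambda\|u\|_2^2\le2\lambda\|v\|_2^2+2\lambda\|w\|_2^2\le c\|\nabla v\|_2^2+C\big(\|u\|_1^2+\|w\|_2^2\big).
\]
Inserting this into \eqref{final} and using Proposition \ref{linear} for $\|w\|_2$, we obtain
\[
K\|u\|_{2^*}^2\le Q(u)+C\big(\|u\|_1^2+\|u\|_{L^r(\pa M)}^2\big),
\]
which is Theorem \ref{thm2}.\qed

\end{document}
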